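\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\title{A resolution of the broom conjecture of Tyomkyn and Uzzell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge4$ and $n\ge k^{C}$, where $C$ is an absolute constant, we determine the maximum number of pairs at distance $k$ in a graph of order $n$. It is attained by a broom, and all extremal graphs have the distance-$k$ graph of a broom. For $k=3$ we construct graphs that beat every broom by $\Omega(n^{3/2})$ pairs. Hence a conjecture of Tyomkyn and Uzzell, stated for all $k\ge3$, holds precisely when $k\ge4$.
\end{abstract}

\section{Introduction}

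How often can a single distance occur in a graph? Let $f(n,k)$ be the maximum number of pairs at distance $k$ in a graph of order $n$. The case $k=3$ concerns the Wiener polarity index, which has been studied since 1947, cf.~\cite{LSY}.

The natural candidates are brooms. Write $k=2m+1+\epsilon$ with $\epsilon\in\{0,1\}$. Take $t$ disjoint paths on $m$ vertices and attach pendant vertices to the first vertex of each. If $k$ is odd, join the last vertices into a clique. If $k$ is even, join them to one new vertex. The result is a \emph{$t$-broom}. Its pairs at distance $k$ are the pairs of pendant vertices from different branches.

Bollob\'as and Tyomkyn~\cite{BT} proved that brooms are optimal among trees. In 2010, Tyomkyn and Uzzell~\cite[Conjecture 2]{TU} conjectured that they are optimal among all graphs, for every $k\ge3$ and all $n\ge h(k)$. They proved the analogous statement for graphs without three vertices pairwise at distance $k$, when $k$ and $n$ are large. In 2026, He, Salia, Tompkins and Zhu~\cite{HSTZ} solved that restricted problem for $k=3$ and $n\ge18$. We know of no published proof of the conjecture itself for any $k$.

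We decide the conjecture for every $k$. Two graphs are \emph{$k$-isomorphic} if some bijection between their vertex sets maps the pairs at distance $k$ of one onto those of the other. Let $T(N,t)$ be the size of the balanced complete $t$-partite graph of order $N$.

\begin{thr}\label{main}
There is an absolute constant $C$ such that for all $k\ge4$ and $n\ge k^C$,
$$f(n,k)=\max_t\,T(n-mt-\epsilon,\,t).$$
Every graph attaining $f(n,k)$ is $k$-isomorphic to a broom.
\end{thr}

The proof is given in Sections~\ref{upper} and~\ref{free}. In Section~\ref{three} we show that for $k=3$ brooms do not even give the right second-order term. The best broom has $\binom n2-\sqrt2\,n^{3/2}+O(n)$ pairs at distance $3$.

\begin{thr}\label{k3}
Let $c_3=2(1+\sqrt3)/3^{5/4}=1.383\ldots<\sqrt2$. Then
$$\binom n2-c_3n^{3/2}-O(n)\le f(n,3)\le\binom n2-\frac12n^{3/2}+O(n).$$
\end{thr}

The starting point is the idea behind Cambie's asymptotic solution of Plesn\'ik's problem on average distance~\cite{Cambie}. Assign each vertex at distance $k$ from $x$ to an ancestor in a breadth-first search from $x$. If there are many ancestors, then many vertices are too close to $x$. If there are few, then many vertices share an ancestor and are too close to each other. Either way, about $n^{3/2}$ pairs are lost.

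For an exact result the two losses have to be added, and no pair may be counted twice. We set aside a maximum family of clusters of almost optimal size, and reserve the pairs that a broom built on them would lose. We then apply the ancestor argument only to the pairs that this broom does not explain. Every error term is small compared with the deviation from the broom, so the deviation must vanish. Double counting is rare because vertices with a common neighbour are within distance $m+2<k$ of each other's descendants. This inequality fails exactly for $k=3$, and our construction exploits that.

\subsection{Notation}

A \emph{$k$-pair} is a pair of vertices at distance $k$. All other pairs of distinct vertices are \emph{missing}, and $M=M(G)$ denotes their number. We write $B_r(x)=\{y: d(x,y)\le r\}$ and $D(x)=\{y: d(x,y)\ne k\}$. Put
$$b=\sqrt{2mn},\qquad K=n^{1/50},\qquad m'=\max(m,2).$$
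For $k\ge4$ we have $k-m\ge3$, $m+m'\le k-1$ and $m'+1\le k-1$.

The notation $O(\cdot)$ hides factors bounded by a fixed power of $k$. We write $o(Z)$ for $O(n^{-c}Z)$ with an absolute constant $c>0$. In particular, $o(Z)=0$ if $Z=0$.

For each connected pair we fix a geodesic $P(x,y)=P(y,x)$, in such a way that subpaths of fixed geodesics are fixed geodesics. A generic small perturbation of the edge lengths achieves this.

\section{Brooms}\label{brooms}

Consider a broom whose branches have $p_1,\dots,p_s$ vertices, and let $N=\sum p_i=n-\epsilon$. It has $\sum_{i<j}(p_i-m)(p_j-m)$ $k$-pairs. So it has $\epsilon(n-1)+\psi(p)$ missing pairs, where
$$\psi(p)=\sum_i\binom{p_i}2+m(s-1)N-m^2\binom s2 .$$
For $s=O(b)$, the inequality between the quadratic and arithmetic means gives
\begin{equation}\label{psi}
\psi(p)\ge \frac{N^2}{2s}+msN-O(n),
\end{equation}
which is tight for balanced branches. The minimum number of missing pairs in a broom of order $n$ is therefore $M^*=bn+O(n)$.

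\begin{lem}\label{arith}
Let $b/(4m)\le s\le b$, let $p_1,\dots,p_s>m$ and $x\ge0$ be integers, and suppose $n-\epsilon\le\sum p_i+x\le n$. Then
$$\epsilon(n-1)+\psi(p)+(b+ms)x\ge M^*-o(bx).$$
\end{lem}

\begin{proof}
Let $N=\sum p_i$. By decreasing $x$ or some $p_i$ we may assume $N+x=n-\epsilon$. By~\eqref{psi}, the left side is at least $bn+(N-bs)^2/(2s)-O(n)$. This suffices if $x\ge Kb$ or $(N-bs)^2/(2s)\ge Kn$. Otherwise $n/s=b+o(b)$. Then add $x$ vertices, one at a time, to a smallest branch. Each increases $\psi$ by at most $n/s+ms$, and the result is a broom of order $n$.
\end{proof}

The next lemma will handle the case of equality.

\begin{lem}\label{rigid}
Let $k\ge4$. Suppose that $V(G)$, minus one vertex $z$ if $k$ is even, is partitioned into $s\ge2$ sets $V_i$ of more than $2m$ vertices each. Suppose that there are $m$-sets $S_{ij}\subset V_i$ such that for all $i\ne j$:
\begin{itemize}
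\item[(a)] some path runs through $S_{ij}$, then through $z$ if $k$ is even, and then through $S_{ji}$; its end $g_{ij}\in S_{ij}$ is adjacent to all of $V_i\setminus S_{ij}$, and likewise at the other end;
\item[(b)] all pairs in $(V_i\setminus S_{ij})\times(V_j\setminus S_{ji})$ are $k$-pairs.
\end{itemize}
Then $G$ is $k$-isomorphic to an $s$-broom.
\end{lem}

\begin{proof}
By (a), there are no $k$-pairs other than those in (b). So it suffices to show $S_{ij}=S_{ih}$ for distinct $i,j,h$.

Let $g_{ij}=v_1,\dots,v_m=\alpha_{ij}$ be the vertices of $S_{ij}$ in order. By (b), $v_l$ has distance exactly $l$ from $V_i\setminus S_{ij}$. Hence a common vertex of $S_{ij}$ and $S_{ih}$ has the same position in both. Also by (b), a vertex of $V_i$ within distance $k-1$ of some vertex of $V_h\setminus S_{hi}$ lies in $S_{ih}$. Thus $v_l\in S_{ih}$ with $l\ge2$ implies $v_{l-1}\in S_{ih}$, and we only need $\alpha_{ij}\in S_{ih}$.

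For even $k$ this holds because $\alpha_{ij}$ is within distance $m+2<k$ of $V_h$. Let $k$ be odd and suppose $\alpha_{ij}\notin S_{ih}$. Then $\alpha_{ji}\notin S_{jh}$, since otherwise its neighbour $\alpha_{ij}$ would be within $m+2$ of $V_h\setminus S_{hj}$. We also have $\alpha_{ih}\notin S_{ij}$, so in the same way $\alpha_{hi}\notin S_{hj}$. But $\alpha_{ij}$ is adjacent to $g_{ih}$, so $d(\alpha_{ji},\alpha_{hi})\le m+2<k$. This contradicts (b).
\end{proof}

\section{A sharp upper bound}\label{upper}

In this section and the next, $k\ge4$, $n\ge k^C$ with $C$ large, and $G$ attains $f(n,k)$. Thus $M\le bn+O(n)$. Set $\kappa=1/(1000k)$ and $\delta=\kappa^3$.

A vertex $x$ is \emph{typical} if $|D(x)|\le Kb$. At most $3n/K$ vertices are atypical. A vertex is \emph{$r$-near} a set $A$ if it is within distance $r$ of at least $(1-\delta)|A|$ vertices of $A$.

\begin{defi}
A \emph{core} is a set $A$ of typical vertices with a common neighbour, such that $\big||A|-b\big|\le\delta b$ and $|B_2(y)\setminus A|\le\delta^2b$ for all $y\in A$. Two disjoint cores are \emph{separated} if there is a $k$-pair between any two subsets that contain at least a $(1-\delta)$-fraction of the respective cores. A \emph{system} is a family of pairwise separated cores.
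\end{defi}

Fix a system $C_1,\dots,C_s$ with $s$ maximum. Then $ms\le0.501b$, and the following facts are immediate.
\begin{itemize}
\item[(A)] If a vertex is $r$-near one core and $r'$-near another, then $r+r'\ge k$.
\item[(B)] A typical vertex is $(k-1)$-near at most $2K$ cores.
\item[(C)] At most $2\delta^2b$ vertices outside $C_i$ are $2$-near $C_i$.
\end{itemize}

\begin{defi}
A pair $\{i,j\}$ is \emph{clean} if there is a geodesic $v_0\dots v_k$ from $C_i$ to $C_j$ in which $v_1$ is $1$-near $C_i$ and $v_{k-1}$ is $1$-near $C_j$. Fix one such geodesic and put $S_{ij}=\{v_1,\dots,v_m\}$ and $g_{ij}=v_1$. Define $S_{ji}$ and $g_{ji}$ from the other end. For unclean pairs these sets are empty.

The vertices of $\bigcup_jS_{ij}$ are the \emph{hubs} of $i$. The \emph{leaves} of $i$ are the other vertices $x$ that are $2$-near $C_i$ and satisfy $|B_2(x)|\le(1+\kappa)b$. Hubs and leaves together form the \emph{part} $V_i$.
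\end{defi}

Note that $v_l$ is $l$-near $C_i$ and $(k-l)$-near $C_j$. By (A) and the bound on $B_2$, we have the following.
\begin{itemize}
\item[(D)] Every vertex of $V_i$ is $m'$-near $C_i$ and is not $2$-near any other core.
\end{itemize}
The parts are disjoint, $C_i\subseteq V_i$, and $|V_i|\le1.51b$. A $k$-pair inside a part can only occur if $k=4$, between two leaves.

For even $k$, call $v_{m+1}$ the \emph{centre} of $\{i,j\}$, and say that it \emph{serves} $i$ and $j$. By (A) and (D), centres lie in no part. A centre is \emph{big} if it serves more than $2K$ indices. By (B), all vertices within distance $m$ of a big centre are atypical. If there is a big centre, let $z_0$ be one that serves the most indices. Let $X$ be the set of vertices other than $z_0$ that lie in no part.

\begin{defi}
An \emph{incidence} is a pair $(x,j)$ with $x\notin V_j$ and $x\ne z_0$. It is \emph{regular} if $x\in V_i$, the pair $\{i,j\}$ is clean, and $x$ lies in $S_{ij}$ or is adjacent to $g_{ij}$. The following missing pairs are \emph{reserved}:
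\begin{itemize}
\item the missing pairs inside a part;
\item the pairs $\{x,v\}$ with $x\in V_i$, $(x,j)$ regular and $v\in S_{ji}$;
\item the missing pairs between $z_0$ and a part that it serves.
\end{itemize}
All other missing pairs are \emph{free}.
\end{defi}

All missing pairs with an end in $X$ are free. We also note the following.
\begin{itemize}
\item[(E)] If $x$ lies in $X$, or in $V_i\setminus S_{ij}$ with $i\neq j$, and $x$ is $(k-1)$-near $C_j$, then $x$ forms at least $b/2$ free pairs with $C_j$.
\end{itemize}

Let $F$, $I$ and $u$ be the numbers of free pairs, irregular incidences and unclean pairs. Let $L_1$ be the number of $k$-pairs inside parts. For even $k$, let $L_0$ be $n-1$ minus the number of reserved pairs containing $z_0$. For odd $k$, let $L_0=0$.

If a clean pair $\{i,j\}$ accounts for $a$ regular incidences, then $ma-m^2$ pairs between $V_i$ and $V_j$ are reserved. Summing over all pairs gives
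\begin{equation}\label{account}
M\ge\epsilon(n-1)+\psi(|V_1|,\dots,|V_s|)+(b+ms)|X|+\Gamma,
\end{equation}
where $\Gamma=F-mI-b|X|-L_0-L_1$. We measure the deviation from a broom by
$$\Phi=F+b|X|+bu.$$

\begin{prop}\label{key}
We have $s\ge b/(4m)$, $I=O(\Phi)$ and $\Gamma\ge\Phi/k^{O(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{account}, Lemma~\ref{arith} and Proposition~\ref{key},
$$M\ge M^*+\Phi/k^{O(1)}-o(\Phi).$$
As $M\le M^*$, we get $\Phi=0$. So $X$ is empty, all pairs are clean, all incidences are regular and no pair is free. For even $k$, every centre equals $z_0$. Lemma~\ref{rigid} now applies.
\end{proof}

\section{Counting the free pairs}\label{free}

We prove Proposition~\ref{key}, starting with a bound on the number of hubs that can share a neighbour.

\begin{lem}\label{hubs}
Let $R\ge1$, and let $Z$ be a set of hubs with a common neighbour $p$, each lying in at most $Rb$ free pairs. Then each $V_i$ contains $O(R)$ vertices of $Z$ that are not $2$-near $C_i$. If $Z$ meets $r>7R$ parts, then $|Z|\le r+1$.
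\end{lem}

\begin{proof}
Suppose $V_i$ contains $a$ such vertices. Each has position at least $3$ in some $S_{ij}$, and then all $a$ vertices are $(k-1)$-near $C_j$. At least $a/m$ indices $j$ occur. By (E), $(a/m)(a-m)b/2\le aRb$, so $a=O(R)$.

Next, each $x\in Z\cap V_i$ is $(m+2)$-near the cores of the other $r-1$ parts. By (E), it lies in $S_{ij}$ for all but $2R$ of these $j$. By (A), its position $l$ there satisfies $l+m+2\ge k$, so $l\ge m-1$. Any three vertices of $Z\cap V_i$ would lie in a common $S_{ij}$, so $|Z\cap V_i|\le2$. If there are two, then one has position $m-1$, and $p$ is $m$-near $C_i$. By (A), this happens for at most one $i$.
\end{proof}

Write $I=I'+I''$, where $I'$ counts the irregular incidences $(x,j)$ with $x$ typical. Let $J$ count the irregular incidences $(x,j)$ in which $x$ is a leaf of some $i$ and $\{i,j\}$ is clean. We single out two disjoint families of free pairs.
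\begin{itemize}
\item $\mathcal F_0$ consists of the pairs $\{z,y\}$ with $z\ne z_0$ a big centre, $y$ in a core and $d(z,y)\le m+1$.
\item $\mathcal F_1$ consists of the free pairs $\{p,y\}$ with $y$ in a core, $d(p,y)=k-1$, and $p$ being $(m+1)$-near more than $2K$ cores. By (B), such a vertex $p$ and all its neighbours are atypical.
\end{itemize}
Let $F_0$ and $F_1$ be their sizes.

\begin{lem}\label{irr}
We have $mI'\le F/2+O(b|X|+bu)+o(\Phi)$ and $mI''\le\frac34F_1+o(\Phi)$.
\end{lem}

\begin{proof}
There are $O(b|X|+bu)$ incidences $(x,j)$ with $x\in X$, or with $x\in V_i$ and $\{i,j\}$ unclean. Call an irregular incidence $(x,j)$ \emph{blind} if $|D(x)\cap C_j|>\delta|C_j|$. All these missing pairs are free, so only $O(F/b)$ incidences are blind.

Let $(x,j)$ be irregular and not blind, with $x\in V_i$ and $\{i,j\}$ clean. For $y\in C_j$ with $d(x,y)=k$, let $p$ be the neighbour of $x$ on $P(x,y)$. The pair $\{p,y\}$ has distance $k-1$. If it is free, we call it a \emph{step} of $(x,j)$.

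We check when this pair can be reserved. If $p\in V_j$, or if $p=z_0$ serves $j$, then $(x,j)$ is blind. If $p\in S_{cj}$ and $(y,c)$ is regular, then $p=g_{cj}$. Then (D) gives $c=i$, so $(x,j)$ is regular. The only remaining possibility is $p\in V_c$ and $y=g_{jc}$, which excludes at most $s$ vertices $y$. So $(x,j)$ has at least $0.4b$ steps. If $x$ is a hub, it has at least $0.7b$ steps. Indeed, $s\le0.26b$ for $k\ge5$, while for $k=4$ the vertex $p$ is $2$-near $C_i$ and (D) forces $c=i$.

\emph{Leaves.} If $x$ is a leaf of $i$ and $\{i,j\}$ is clean, then
\begin{equation}\label{leaf}
|B_2(x)\setminus C_i|\le2\kappa b,\qquad |\{x'\in B_2(x):(x',j)\text{ is irregular}\}|\le3\kappa b.
\end{equation}
So each free pair is a step of at most $6\kappa b$ incidences of leaves, allowing for both orientations. Hence $J\le15\kappa F+o(F)$.

\emph{Typical hubs.} At most $2\kappa F/b$ vertices lie in more than $b/\kappa$ free pairs. They contribute at most $2\kappa F$ to $mI'$. Given $p$ and $y\in C_j$, let $Z$ consist of the other typical hubs $x$ adjacent to $p$ for which $\{p,y\}$ is a step of $(x,j)$. By (B), $Z$ meets $r\le2K$ parts. Apply Lemma~\ref{hubs} with $R=1/\kappa$. If $r>7/\kappa$, then $|Z|\le2K+1$. Otherwise each part contributes at most $\delta|C_i|+2\delta^2b+O(1)\le2\delta b$ vertices, by (C). In both cases $|Z|\le\kappa b$. So there are at most $3\kappa F$ such incidences, and the first inequality follows.

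\emph{Atypical vertices.} The vertices lying in more than $\sqrt K\,b$ free pairs have $o(F)$ incidences in total. They include all atypical leaves and all atypical vertices of $X$. Any other atypical $x\in V_i$ lies in $S_{ij}$ for at least $K/2$ indices $j$. So each part has at most $2b/K$ of them, and they have $o(bu)$ incidences in unclean pairs.

Given $p$ and $y$, define $Z$ as before from these hubs. Lemma~\ref{hubs} with $R=\sqrt K$ gives $|Z|\le\max(14b/\sqrt K,\,r+1)$. This is $o(b)$ unless $r>2K$. If $r>2K$, then $\{p,y\}\in\mathcal F_1$, only one orientation occurs, and
$$\frac{m|Z|}{0.7b}\le\frac{0.51}{0.7}<\frac34.$$
The second inequality follows.
\end{proof}

The ancestor argument is carried out in the next lemma.

\begin{lem}\label{charge}
We have $s\ge b/(4m)$ and
$$F\ge mI'+b|X|+\delta^5b|X|+\tfrac18\delta bu+F_0+F_1+10J-o(\Phi).$$
\end{lem}

\begin{proof}
\textbf{Step 1: demands.}
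Call a vertex of $X$ \emph{crowded} if it is $2$-near a core. Since it is not a leaf, its ball $B_2$ has more than $(1+\kappa)b$ vertices. The \emph{targets} are the core vertices and the typical uncrowded vertices of $X$. A \emph{demand} is an ordered pair $(x,y)$ of a typical vertex $x$ and a target $y\ne x$, of one of two kinds:
\begin{itemize}
\item $y\in X$, with \emph{price} $2m/b$;
\item $y\in C_j$ and $(x,j)$ is irregular, with price $m/|C_j|$.
\end{itemize}
By Lemma~\ref{irr} there are $O(b\Phi)$ demands. Their total price is $mI'$, plus $b$ for each target in $X$, up to $o(\Phi)$.

If $d(x,y)=k$ and $1\le l\le m$, let $h_l=h_l(x,y)$ be the vertex of $P(x,y)$ at distance $l$ from $y$. Put $\theta=b/K^2$. We discard $o(b\Phi)$ demands in four rounds.

(i) Discard $(x,y)$ if $d(x,y)\ne k$, or if $y\in C_j$ and $(x,j)$ is blind. This removes $O(F)$ demands.

(ii) Discard $(x,y)$ if $x\in V_i$ and some $h_l$ lies in $V_c$, where $c=i$ or $x\in S_{ic}$. In this case $y\notin C_c$, and $y$ is $(k-1)$-near $C_c$. Given $y$ and $c$, there are $O(b)$ choices of $x$. By (E), we remove $O(F)$ demands, apart from those with $y\in C_j\cap S_{jc}$. By (B), there are $O(K)$ of the latter for each incidence $(x,j)$.

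Now $\{x,h_l\}$ can be reserved only if $h_l\in S_{ci}$ with $(x,c)$ regular. Then $h_l$ is $m$-near a core that does not contain $y$. For $l=1$ we would have $h_1=g_{ci}$, making $y$ $2$-near $C_c$. This is impossible, so $\{x,h_1\}$ is free.

(iii) For each $x$, group the targets of the remaining demands into \emph{classes} according to $h_1$. If $k\ge5$, also split them so that each class lies in $X$ or in one core. By (B), at most $2K+1$ classes share $x$ and $h_1$. Discard the classes of fewer than $\theta$ targets. This removes $O(K\theta F)$ demands.

All members of a class have the same $h_1,\dots,h_m$. For fixed $c$, a class contains $O(K)$ vertices of $\bigcup_jS_{jc}$. This is clear for $k\ge5$. For $k=4$ it follows from (B), since each member is $3$-near the cores of all such vertices.

(iv) Let $k\ge5$. Discard $(x,y)$ if $y\in C_j\cap S_{jc}$ for some $c$ such that either some $h_l$ is $m$-near $C_c$, or $C_c$ contains a class with the same $x$ and $h_m$. All classes with the same $x$ and $h_m$ lie in $D(y)$, so there are at most $K^3$ of them. Hence each class loses $O(K^3)=o(\theta)$ members.

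The remaining demands are \emph{live}. The word class still refers to the sets formed in (iii).

\medskip\noindent\textbf{Step 2: claims and blocks.}
A \emph{claim} of \emph{level} $l$ is an ordered pair $(x,v)$ such that $\{x,v\}$ is free and $v=h_l(x,y)$ for a live demand $(x,y)$. Its ends have distance $k-l\ge3$.

A \emph{block} consists of two sets $Y,Y'$ of at least $\theta/2$ targets, each with a common neighbour, such that all pairs of distinct vertices in $Y\times Y'$ are free. We call these pairs \emph{block pairs}. A target is \emph{attached} if it forms block pairs with at least a $(1-2\delta)$-fraction of some core that does not contain it. For $k\ge5$, round (iv) gives two properties.
\begin{itemize}
\item[(P1)] If $(x,y)$ is live and $h_l$ is $m$-near a core not containing $y$, then $y$ is attached.
\item[(P2)] If $(x,y)$ and $(x,y')$ are live and have the same $h_l$, with $y\ne y'$, then $\{y,y'\}$ is a block pair, unless $y$ and $y'$ lie in the same core.
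\end{itemize}

A \emph{conflict} is a pair that is a claim in both directions, or is both a claim and a block pair. We show that there are $o(F)$ conflicts. The main tool is the following fact.
\begin{itemize}
\item[($*$)] For every $x$ and every typical $w$, there are $O(K^3)$ claims $(x,v)$ with $d(v,w)\le2$.
\end{itemize}
Indeed, the classes of these claims lie in $B_{m+2}(w)\subseteq D(w)$, and they are disjoint at each level.

If the claim $(x,v)$ is a block pair, then at least $\theta/2-1$ typical vertices $w\in B_2(v)$ form free pairs with $x$. By ($*$) and double counting, there are $O(K^3F/\theta)$ such claims.

Now let both $(x,v)$ and $(v,x)$ be claims, and let $p$ be the neighbour of $x$ on $P(x,v)$. Given $(p,v)$, there are $O(K^3)$ choices of $x$, by ($*$). So it suffices to count the pairs $(p,v)$. For each of them, choose one $x$ and a class $Y$ of the claim $(x,v)$. All pairs $(p,y)$ with $y\in Y$ have distance $k-1$, and each arises from at most $m$ pairs $(p,v)$.

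We have $p\ne z_0$, since $x$ is typical. If $y\in C_j$, then $p\notin V_j$ by round (i). After ignoring $O(K)$ members of $Y$, each $\{p,y\}$ is therefore free, or else $y\in C_j$ and $p=g_{cj}$ for some $c$.

In the latter case $v$ is $(k-1)$-near $C_c$, so it has no live demand with a target in $C_c$. A class of the claim $(v,x)$ thus avoids $C_c$, and its members are $(m+2)$-near $C_c$. By (E), at least $\theta b/4$ free pairs meet $C_c$. So there are $O(F/(\theta b))$ such indices $c$, and each accounts for $O(b^2)$ pairs $(p,y)$. Altogether there are $O(K^2F/\theta)$ pairs $(p,v)$, which give $O(K^7F/b)=o(F)$ conflicts.

\medskip\noindent\textbf{Step 3: paying the demands.}
The free pairs now hand out weight as follows.
\begin{itemize}
\item A claim of level $1$ that is used by $w$ live demands gives each of them $\min(1/w,\,4m/b)$.
\item A claim of level $l\ge2$ splits weight $1$ equally among the live demands that use it and have an unattached target.
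\item Call a pair \emph{close} if it is a block pair, or if it has distance at most $2$ and a typical end in $X$. A close pair hands out $1$ if its distance is at most $2$, and $\lambda=1-1/(10m)$ otherwise. If it joins a core vertex to an attached or crowded vertex of $X$, the latter gets everything. Otherwise the two ends get equal shares.
\item Every target passes a fraction $1/n=2m/b^2$ of its income to each of its live demands.
\end{itemize}
Only conflicts can hand out more than $1$, and they hand out at most $3$. The pairs in $\mathcal F_0\cup\mathcal F_1$ hand out nothing. For $y\in X$ we count $y$ as close to itself, at a total cost of $|X|=o(\Phi)$.

A typical crowded vertex gets at least $\frac12(1+\kappa)b+\frac12(1-\delta)^2b\ge(1+\kappa/3)b$.

We next show that every live demand $(x,y)$ gets at least its price, and we call the difference its \emph{excess}. Let $w_l$ be the number of demands sharing its claim of level $l$. If the cap $4m/b$ applies, the excess is at least $2m/b$, so assume that it does not. We use the inequality $1/w+w/b^2\ge2/b$.

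\emph{Case $y\in A$ for a core $A$ of the system.} If $h_1$ is $1$-near $A$, then all targets adjacent to it lie in $A$, so $w_1\le|A|$. Otherwise
$$w_1\le(1-\delta)|A|+\delta^2b\le(1-\delta/2)|A|.$$
It remains to find $(m-1)/|A|$ from other sources. If $y$ is attached, its close pairs give the demand at least $m\lambda(1-3\delta)/b$, which suffices.

Otherwise let $y$ form $c$ block pairs with unattached targets. They give the demand at least $\lambda mc/b^2\ge(m-1)c/b^2$. Let $l\ge2$. By (P1), the pair $\{x,h_l\}$ is free. If $h_l$ is $m$-near $A$, then $w_l\le|A|$ by (P1). If it is not, then $w_l\le(1-\delta)|A|+c$ by (P2), and
$$\frac1{w_l}+\frac c{b^2}\ge\frac2b-\frac{(1-\delta)|A|}{b^2}\ge\frac1{|A|},$$
because $\big||A|-b\big|\le\delta b$. So the price is paid. Moreover, the excess is at least $\delta/(3b)$ if $h_1$ is not $1$-near $A$.

\emph{Case $y\in X$ attached.} The pairs between $y$ and the core give the demand at least $2m\lambda(1-3\delta)/b\ge(2m-\frac14)/b$. If $w_1\le3b$, the claim of level $1$ adds at least $1/(3b)$. Otherwise $|B_2(y)|>3b$, and the other close pairs add more than $1/b$. So the excess is at least $1/(12b)$.

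\emph{Case $y\in X$ unattached.} Let $c(y)$ be the number of vertices close to $y$. Then $w_1\le|B_2(y)|\le c(y)$. For $l\ge2$, the pair $\{x,h_l\}$ is free by (P1), and $w_l\le c(y)$ by (P2). The close pairs give the demand at least $\big(mc(y)-\frac1{10}(c(y)-w_1)\big)/b^2$. So the excess is at least
\begin{equation}\label{excess}
\frac{(w_1-b)^2}{w_1b^2}+\frac{0.9\,(c(y)-w_1)}{b^2}.
\end{equation}

\medskip\noindent\textbf{Step 4: the total excess $E$.}
Let $\{i,j\}$ be unclean, $x\in C_i$ and $y\in C_j$. If both $(x,y)$ and $(y,x)$ are live, then one of them has excess at least $\delta/(3b)$, since $P(x,y)$ does not make $\{i,j\}$ clean. Hence $E\ge\delta bu/4-o(\Phi)$.

Consider a claim of level $1$, and let $Y$ be the set of its $w$ targets. Call the claim \emph{fertile} if $Y\subseteq X$, $|w-b|\le\delta b/2$, and all but $\delta^2b/2$ vertices $y\in Y$ satisfy $c(y)\le w+\delta^2b/2$. The vertices satisfying this inequality then form a core $Y'$, each of whose vertices is close to at most $\delta^2b$ vertices outside $Y'$. So $Y'$ is separated from every disjoint core of targets, as a failure of separation would give a large block. Since $s$ is maximum, no claim is fertile.

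The demands using a non-fertile claim have total excess at least $\delta^4|Y\cap X|/(10b)$. Indeed, if $|w-b|>\delta b/2$, or if $Y\subseteq X$, this follows from~\eqref{excess} and the bound for attached targets. Otherwise we may assume that $Y$ meets both $X$ and a core $A$. Then $|Y\setminus A|\le\delta^2b$. Also, $h_1$ is not $1$-near $A$, because targets are uncrowded. So at least $b/2$ of the demands have excess at least $\delta/(3b)$.

Consequently $E\ge\delta^4b\tau/(20m)-o(\Phi)$, where $\tau$ is the number of targets in $X$. Now average the two bounds on $E$ and add the weight of the crowded vertices. The atypical vertices of $X$ number $o(F/b)$. So the total weight handed out is at least
$$mI'+b|X|+\delta^5b|X|+\tfrac18\delta bu-o(\Phi).$$

\medskip\noindent\textbf{Step 5: unused weight.}
Let $F_2$ be the total weight left unused by the free pairs that are neither conflicts nor in $\mathcal F_0\cup\mathcal F_1$. We show that $F_2\ge10J-o(\Phi)$, which gives the inequality of the lemma.

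Up to $o(F)$ exceptions, an incidence $(x,j)$ counted by $J$ is not blind and has $x$ typical. Let $x\in V_i$. None of its steps $\{p,y\}$ lies in $\mathcal F_0\cup\mathcal F_1$.

Ignore the at most $2\delta b$ steps for which $(y,i)$ is irregular. For the others, a claim $(y,p)$ has at most $2\kappa b$ targets by~\eqref{leaf}, so it hands out at most $1/2$.

Also ignore the steps for which $(p,y)$ is a claim with more than $b/(8m)$ targets. All but $\delta^2b$ of these targets lie in $C_j$. So $(p,j)$ is irregular, and each $p$ has at most $10m$ such claims. By~\eqref{leaf}, we have ignored at most $30m\kappa b$ further steps.

At least $0.3b$ steps remain. Each of them is a conflict or keeps weight at least $1/(10m)$. Since a pair is a step of at most $6\kappa b$ incidences of leaves, we get $J\le200m\kappa F_2+o(\Phi)\le F_2/10+o(\Phi)$.

\medskip\noindent\textbf{Step 6: the number of cores.}
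The maximality of the system was used only to exclude fertile claims. Run Steps 1--4 with the empty system instead, for which $X=V(G)$ and $F=M$. For a fixed $x$, the fertile claims $(x,v)$ give pairwise separated cores, so there are at most $s$ of them.

Suppose $s<b/(4m)=n/(2b)$. Then at least $n^2/3$ live demands use non-fertile claims of level $1$, and
$$M\ge bn+\frac{\delta^4n^2}{30b}-o(bn).$$
This contradicts $M\le bn+O(n)$.
\end{proof}

It remains to pay for the centre and for the $k$-pairs inside parts.

\begin{lem}\label{loss}
We have $L_1\le J+80\delta^3bu$ and $L_0\le0.85F_0+J+o(\Phi)$.
\end{lem}

\begin{proof}
For the first bound we may assume $k=4$, so that $s\ge b/4$. By (C), each leaf lies in at most $2\delta b$ $k$-pairs inside its part. Each such pair has an end outside the core, so a part contains at most $4\delta^3b^2$ of them.

If $\{i,j\}$ is clean, every $k$-pair in $V_i$ has an end $x$ with $(x,j)$ irregular. Averaging over $j$, the parts with at least $s/2$ clean partners contribute at most $8\delta bJ/s\le J$. There are at most $20u/b$ other parts. This gives the first bound.

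Now let $k$ be even, and let $a$ indices be unserved by $z_0$. If $z_0$ does not exist, then $a=s$. A vertex $x$ of a served part $V_i$ can be at distance $k$ from $z_0$ only if $k=4$ and $x$ is a leaf. In that case $(x,j)$ is irregular whenever $z_0$ is the centre of $\{i,j\}$. Hence
$$L_0\le|X|+J+1.51ab.$$
We are done if $a=0$ or $\Phi>Kab$, so assume otherwise.

Call a pair of indices \emph{poor} if it is unclean or its centre is not big. A centre $z\ne z_0$ that serves $\ell$ indices lies in at least $\ell b/2$ free pairs with cores. So there are at most $u+2KF/b\le3K^2a$ poor pairs. Some unserved index therefore lies in at most $6K^2$ poor pairs. It follows that all but $o(s)$ indices are served by a big centre other than $z_0$. In particular $z_0$ exists, and $F_0\ge0.99sb$. This suffices if $a\le0.55s$.

If $a>0.55s$, then every centre serves fewer than $0.45s$ indices. All but $o(s)$ indices lie in at most $K^3$ poor pairs, and each of these is served by at least three big centres. So $F_0\ge1.98sb$, which again suffices.
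\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The bounds on $s$ and $I$ are contained in Lemmas~\ref{charge} and~\ref{irr}. Put $\Psi=b|X|+bu+F_0+F_1+J$. Lemmas~\ref{irr}, \ref{charge} and~\ref{loss} together give
$$\Gamma\ge\delta^5\Psi-o(\Phi).$$
On the other hand,
$$F=\Gamma+mI+b|X|+L_0+L_1\le\Gamma+F/2+O(\Psi)+o(\Phi).$$
So $\Phi\le2\Gamma+O(\Psi)+o(\Phi)\le k^{O(1)}\Gamma+o(\Phi)$, as required.
\end{proof}

\section{A better construction for distance three}\label{three}

For $k=3$, fact ($*$) fails. Many vertices with a common neighbour can serve as ancestors for one another, so one missing pair can do the work of two. We arrange this in layers, in the pattern that maximises the density of induced out-stars on three vertices~\cite{FRV}.

\begin{proof}[Proof of Theorem~\ref{k3}]
The upper bound is the plain ancestor argument. Every $y$ at distance $3$ from $x$ has a neighbour in $D(x)$, and this neighbour has degree at most $|D(y)|$. Hence $|D(x)|\ge\sum_{y:\,d(x,y)=3}1/|D(y)|$. Summing over $x$,
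$$2\sum_y|D(y)|\ge\sum_y\Big(|D(y)|+\frac n{|D(y)|}-1\Big)\ge2n^{3/2}-n.$$
Since $\sum_y|D(y)|=2M+n$, we get $M\ge\frac12n^{3/2}-O(n)$.

For the construction, let $t=\lfloor3^{-1/4}\sqrt n\rfloor$, $q=\lfloor(n-1)/t\rfloor-1$ and $\rho=(\sqrt3-1)/2$. Note that $q>t$ for large $n$. Cut $\{1,\dots,t\}$ into consecutive \emph{layers} after the positions $\lfloor\rho^rt\rfloor$, $r\ge1$.

For each $i$, take a vertex $u_i$ and a set $Q_i$ of $q$ vertices. For each $c$ in an earlier layer than $i$, label one vertex of $Q_i$ as $a_i^c$, using distinct vertices. Let $\Lambda_i$ be the unlabelled rest of $Q_i$. Add one more vertex $z$, and join
\begin{itemize}
\item $u_i$ to $z$, to all of $\Lambda_i$, and to every other $u_j$ in the same layer;
\item $a_i^c$ to $u_c$ and to all other vertices of $Q_i$.
\end{itemize}

There are $O(n)$ pairs that contain $z$ or join two of the $u_i$. We count the other missing pairs between $Q_i\cup\{u_i\}$ and $Q_j\cup\{u_j\}$, for $i<j$. Let $Q_i$ contain $e$ labelled vertices.

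The path $a_i^c\,u_c\,a_j^c\,y$ shows that $a_i^c$ has distance $3$ from all of $Q_j$ except $a_j^c$. So the labelled vertices of $Q_i$ lie in $e$ missing pairs with $Q_j$. Paths through $z$ show that every $u_h$ is within distance $3$ of every set $Q_{h'}$.

Suppose first that $i$ is in an earlier layer than $j$. Then $\Lambda_i$ has distance $3$ from $Q_j\setminus\{a_j^i\}$, and $u_j$ has distance $3$ from $Q_i$. The remaining missing pairs are $\Lambda_i\times\{a_j^i\}$ and $\{u_i\}\times Q_j$. The total is $e+(q-e)+q=2q$, as in a broom.

Suppose next that $i$ and $j$ are in the same layer. Then $\Lambda_i$ has distance $3$ from all of $Q_j$, and neither $u_i$ nor $u_j$ is within distance $2$ of a labelled vertex on the other side. The remaining missing pairs are $\Lambda_i\times\{u_j\}$ and $\{u_i\}\times\Lambda_j$. The total is $e+2(q-e)=2q-e$.

Summing the savings $e$ over all pairs in a common layer gives
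$$\sum_{r\ge0}\frac{\rho(1-\rho)^2}2\rho^{3r}t^3+O(t^2)=\frac{2\sqrt3-3}6\,t^3+O(n).$$
Fewer than $t$ vertices are still needed to reach order $n$. We add them as twins of a vertex of $\Lambda_1$, at a cost of $O(\sqrt n)$ missing pairs each. Including the pairs inside the sets $Q_i$, we obtain
$$M=\frac{tq^2}2+t^2q-\frac{2\sqrt3-3}6\,t^3+O(n)=c_3n^{3/2}+O(n).\qedhere$$
\end{proof}

\section{Conclusion and open problems}

The conjecture of Tyomkyn and Uzzell is true for every $k\ge4$, with a threshold polynomial in $k$, and false for $k=3$. We have not determined the second-order term for $k=3$, where Theorem~\ref{k3} leaves a gap between the constants $1/2$ and $c_3$.

\begin{q}
Is $f(n,3)=\binom n2-(c_3+o(1))n^{3/2}$?
\end{q}

We made no attempt to optimise the exponent $C$ in Theorem~\ref{main}.

\begin{q}
Does Theorem~\ref{main} already hold for $n\ge C'k$, for some absolute constant $C'$?
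\end{q}

\end{document}
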